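\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Sign-coherence and canonical bases of $k$-roots\\ for simply laced Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-root is a product of $k$ mutually orthogonal real roots. Green and Xu proved that the
2-roots of a Y-shaped Dynkin diagram have a canonical basis, and that this basis is sign-coherent.
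We prove that sign-coherence holds for every simply laced Weyl group: the simple 2-roots form a
sign-coherent basis of a natural integral representation that maps onto the 2-root lattice.
We then determine, for every connected simply laced diagram and every $k\geq 2$, all the
Weyl group invariant sets of $k$-roots that have a simple system. These are the unions of
admissible orbits in finite type, an explicit list in affine type, and, in indefinite type,
only the examples of Green and Xu.
\end{abstract}

\maketitle

\section*{Introduction}

A {\it $k$-root} is a product of $k$ mutually orthogonal real roots, taken in the symmetric algebra
of the reflection representation $V$ of a Weyl group $W$. In this paper $W$ is simply laced, and
its Dynkin diagram $\Gamma$ may be any finite simple graph. Green and Xu \cite{GX1} studied the case
where $k=2$ and $\Gamma$ is a tree $Y_{a,b,c}$ with three arms. They considered the set $\B$ of
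products $\al_i\be$, where $\al_i$ is a simple root and $\be$ is a simple root of the subsystem
orthogonal to $\al_i$. Their main results say that $\B$ is linearly independent, and that every
2-root is an integer combination of $\B$ with coefficients of like sign
\cite[Theorems 1.8, 2.7, 5.1, 5.2]{GX1}. They observed that independence fails in affine type $D$,
and they proposed the case $k>2$ for further study. We determine how far each half of their
result extends.

Sign-coherence needs no hypothesis on $\Gamma$. The free abelian group $L$ on $\B$ is always a
$W$-module that maps onto the lattice spanned by the 2-roots. We prove (Theorem \ref{thm:coherence})
that each element of $W$ acts on $L$ by a matrix in which the nonzero entries of any one column
have the same sign. In particular, every positive 2-root of every simply laced Weyl group is a sum of
elements of $\B$. In type $Y_{a,b,c}$, the module $L$ is the 2-root lattice itself. The proof in
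\cite{GX1}, which is based on an argument of R.~B.~Howlett, uses the fact that certain inner products
lie in $\{-1,0,1\}$. This bound fails in general, and we use a different induction.

Linear independence is much more restrictive. A {\it simple system} for a $W$-stable set $X$ of
$k$-roots is a linearly independent set of positive elements of $X$ of which all the other positive
elements are nonnegative combinations. We prove (Theorem \ref{thm:main}) that if $\Gamma$ is connected,
$k\geq2$ and $X\neq\emptyset$, then $X$ has a simple system in exactly the following cases.
\begin{itemize}
\item[(i)] $W$ is finite, and no root is nonorthogonal to exactly three factors of an element of $X$.
\item[(ii)] $W$ is affine, and $X$ consists of all the $k$-roots lying over one orbit of the finite
Weyl group, where no root is nonorthogonal to more than two factors of an element of that orbit.
\item[(iii)] $\Gamma=Y_{a,b,c}$ is of indefinite type, $k=2$, and $X$ is the set of all 2-roots.
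\end{itemize}
In each case the simple system has a uniform description, and all the coefficients are integers.
Case (ii) includes affine type $D$, where independence is restored by treating the finite orbits one at
a time.

The condition in (i) is the admissibility condition of Cohen, Gijsbers and Wales \cite{CGW}.
Several instances of (i) were already known. Type $A$ gives the classical noncrossing basis \cite{RTW},
Green \cite{Gr} treated products of roots with disjoint supports in type $D$, and Green and Xu \cite{GX2}
treated the case where $k$ is the rank in types $D_{2m}$, $E_7$ and $E_8$. As those papers note, such
bases are closely related to Fan's monomial bases for generalized Temperley--Lieb algebras \cite{Fan}.
Our existence proof is uniform. It also covers the admissible 3-roots and 4-roots in type $E$ and the
families in (ii), which in type $A$ are polynomial counterparts of the annular diagrams of \cite{FG}.
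To our knowledge, the converse has not been considered before, apart from the observation on affine
type $D$ mentioned above.

Section \ref{sec:simple} defines simple $k$-roots. Section \ref{sec:coherence} proves sign-coherence
for 2-roots. Section \ref{sec:admissible} constructs the simple systems in finite and affine type
(Theorem \ref{thm:exist}). Section \ref{sec:obstructions} gives three necessary conditions for a simple
system to exist, and Section \ref{sec:class} uses them to complete the classification.

\section{Simple $k$-roots}\label{sec:simple}

Let $I$ be the vertex set of $\Gamma$, and write $i\sim j$ for adjacency. The real vector space $V$ has
basis $\Pi=\{\al_i:i\in I\}$, and the symmetric form $B(\al_i,\al_j)$ takes the value $2$ if $i=j$, $-1$
if $i\sim j$, and $0$ otherwise. A {\it root} always means an element of $\Phi=W\Pi$. We write $s_\ga$
for the reflection in a root $\ga$, and we put $s_i=s_{\al_i}$, $C_\ga=s_\ga-1$ and $C_i=s_i-1$.
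Subdiagrams are induced subgraphs, and $W_K$ and $\Phi_K$ are the Weyl group and root system of a
subdiagram $K$.

We regard $S(V)$ as the polynomial ring on $\Pi$. The factors of a $k$-root are determined up to order
and sign, and we call them its {\it components}. A $k$-root is {\it positive} if it is a product of
positive roots, or equivalently if its coefficients are nonnegative. We write $X^+$ for the positive
elements of a set $X$. The {\it height} is the ring homomorphism $\hgt:S(V)\to\R$ that sends each $\al_i$ to $1$.

For roots $\be_1,\dots,\be_m$, let $\Psi=\Phi(\be_1,\dots,\be_m)$ be the set of roots orthogonal to all
of them. Let $\Pi(\be_1,\dots,\be_m)$ be the set of $\be\in\Psi^+$ for which $s_\be$ permutes
$\Psi^+\setminus\{\be\}$. We call these the {\it simple roots} of $\Psi$. By the theorem of Deodhar and
Dyer on reflection subgroups \cite{De,Dy}, distinct simple roots of $\Psi$ have nonpositive inner product,
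$\Psi$ is obtained from them by applying their reflections, and every element of $\Psi^+$ is a sum of them.
They may be linearly dependent, or infinite in number.

\begin{lemma}\label{lem:conj}
Each of the following tuples of roots is $W$-conjugate to a tuple of simple roots: two orthogonal roots;
two roots with inner product $-1$; and any number of mutually orthogonal roots such that no root is
nonorthogonal to four of them.
\end{lemma}

\begin{proof}
In each case the tuple is a base of the system of all roots in its span. In the orthogonal cases, this holds
because a root $\ga$ in the span of orthogonal roots $\be_l$ satisfies $\sum_l B(\ga,\be_l)^2=4$.
The corresponding reflections generate a finite group, which is conjugate into a finite group $W_K$
\cite[V, \S4, Exercise 2]{Bo}. In a finite root system, a base of the roots in a subspace extends to
a base of the whole system \cite[VI, \S1.7, Proposition 24]{Bo}, and all bases are conjugate.
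\end{proof}

A {\it move at $i$} is either a reflection $s_j$ with $B(\al_i,\al_j)=0$, which fixes $\al_i$, or an
element $s_is_j$ with $j\sim i$, which sends $\al_i$ to $\al_j$. The next lemma is well known; see
\cite{Br} and \cite[Corollary 2.8]{GX1}.

\begin{lemma}\label{lem:moves}
\begin{itemize}
\item[\rm(i)] If $i\sim j$, then $s_is_j$ acts on $\al_i^\perp$ by
$v\mapsto v-B(v,\al_j)(\al_i+\al_j)$. It maps $\Phi(\al_i)^+$ onto $\Phi(\al_j)^+$ and $\Pi(\al_i)$ onto $\Pi(\al_j)$.
\item[\rm(ii)] If $w\al_i$ is simple, then $w$ is a composite of successive moves, starting at $i$.
\end{itemize}
\end{lemma}

\begin{proof}
The positive roots made negative by $s_is_j$ are $\al_j$ and $\al_i+\al_j$. Neither is orthogonal to $\al_i$,
and (i) follows. For (ii), suppose that $w\neq1$ and choose $j$ with $w\al_j<0$, so that $j\neq i$. If
$j\not\sim i$, apply induction on length to $ws_j$. If $j\sim i$, then $w(\al_i+\al_j)<0$ because $w\al_i$
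is simple. The element $ws_js_i$ is therefore shorter than $w$, and it sends $\al_j$ to $w\al_i$, so induction
applies again.
\end{proof}

\begin{defn}
A $k$-root is {\it simple} if it can be written as $\be_1\cdots\be_k$ with $\be_1\in\Pi$ and
$\be_l\in\Pi(\be_1,\dots,\be_{l-1})$ for $1<l\leq k$. A {\it simple system} for a $W$-stable set $X$ of
$k$-roots is a linearly independent set $\B\subseteq X^+$ such that every element of $X^+$ is a nonnegative
real combination of $\B$.
\end{defn}

Following \cite{GX1}, we call a basis of a $W$-module {\it sign-coherent} if the image of each basis element under
each $w\in W$ has coefficients of like sign. A set $\B$ of positive $k$-roots is thus a sign-coherent basis
of a submodule of $S^k(V)$ exactly when it is a simple system for $W\B$. A simple system is unique if it
exists, because it consists of the elements on the extreme rays of the cone generated by $X^+$.

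\begin{lemma}\label{lem:extreme}
If a simple $k$-root $b$ is a combination $\sum c_pf_p$ of positive $k$-roots with all $c_p>0$, then $f_p=b$
for all $p$. In particular, a simple system for $X$ contains every simple $k$-root in $X$.
\end{lemma}

\begin{proof}
Write $b=\be_1\cdots\be_k$ as in the definition, and assume inductively that $\be_1\cdots\be_{l-1}$ divides
each $f_p$. The quotients are products of positive roots of $\Psi=\Phi(\be_1,\dots,\be_{l-1})$. The linear
form $v\mapsto\hgt(v+s_{\be_l}v)$ vanishes on $\be_l$ and is positive on the rest of $\Psi^+$. Extend it to a ring
homomorphism and apply it to the relation divided by $\be_1\cdots\be_{l-1}$. This shows that $\be_l$ divides each $f_p$.
\end{proof}

\section{Sign-coherence}\label{sec:coherence}

The aim of this section is Theorem \ref{thm:coherence}. Here $\Gamma$ is arbitrary, and $\B$ denotes the set of
all simple 2-roots. Let $L$ be the free abelian group with basis $\{[b]:b\in\B\}$, and define $\pi:L\to S^2(V)$ by
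$\pi[b]=b$. Let $L_i$ be the span of the elements $[\al_i\be]$ with $\be\in\Pi(\al_i)$. We write $L^+$ and $L_i^+$
for the sets of nonnegative combinations of the respective bases.

For $v\in\al_j^\perp$, direct calculation gives
\begin{equation}\label{eq:action}
C_i(\al_jv)=\begin{cases}
-2\al_jv&\text{if } i=j,\\
s_js_i(\al_jv)=\al_i\cdot s_js_i(v)&\text{if } i\sim j,\\
-B(v,\al_i)\,\al_i\al_j&\text{otherwise.}
\end{cases}
\end{equation}
By Lemma \ref{lem:moves} (i), each $C_ib$ with $b\in\B$ is therefore an integer multiple $mb'$ of an element
$b'\in\B$ divisible by $\al_i$. We define $C_i[b]=m[b']\in L_i$.

\begin{lemma}\label{lem:module}
The operators $s_i=1+C_i$ make $L$ a $W$-module, and $\pi$ is a homomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, the relations
\begin{equation}\label{eq:TL}
C_i^2=-2C_i,\qquad C_iC_jC_i=C_i\quad(i\sim j),\qquad C_iC_j=C_jC_i\quad(i\not\sim j)
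\end{equation}
hold on the span of $\B$ in $S^2(V)$. A product of the operators $C_i$ sends $[b]$ to a multiple of a single basis
element, and such a multiple is determined by its image under $\pi$. The relations therefore hold on $L$.
They imply the Coxeter relations for the operators $1+C_i$.
\end{proof}

The same reasoning shows that $s_i=-1$ on $L_i$. If $j\sim i$, it shows that $C_iC_j=1$ on $L_i$, and hence that
$s_is_j=C_j$ on $L_i$. In particular, $s_is_j$ maps $L_i^+$ onto $L_j^+$.

\begin{lemma}\label{lem:lift}
The map $b\mapsto[b]$ extends to a $W$-equivariant map $f\mapsto[f]$ from the set of 2-roots to $L$, with
$\pi[f]=f$ and $[-f]=-[f]$. It has the following properties.
\begin{itemize}
\item[\rm(i)] If $f$ is positive and divisible by $\al_i$, then $[f]\in L_i^+$.
\item[\rm(ii)] If $z\in L_i$, $\pi z=\al_iv$ and $\mu\in\Phi(\al_i)$, then $s_\mu z=z-B(v,\mu)[\al_i\mu]$.
\item[\rm(iii)] Let $\al\be$ be a 2-root and $\ga$ a root. If $B(\al,\ga)=0$ then
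$C_\ga[\al\be]=-B(\be,\ga)[\al\ga]$, and if $B(\al,\ga)=-1$ then $C_\ga[\al\be]=[s_\al s_\ga(\al\be)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $L_i$ with the root lattice of the generalized Cartan matrix $(B(\be,\be'))_{\be,\be'\in\Pi(\al_i)}$,
and let $R_i\subset L_i$ be its set of real roots. Then $R_i\subset\pm L_i^+$ and $\pi(R_i)=\al_i\Phi(\al_i)$.
A move at $i$ acts on $L_i$ either as a simple reflection of this matrix, or as an isomorphism onto $L_j$
that respects the Cartan matrices. By Lemma \ref{lem:moves} (ii), $w\al_i=\al_j$ implies that $wL_i=L_j$ and
$wR_i=R_j$. For any root $\al=w\al_i$, we may therefore define $R_\al=wR_i$, and we have $R_{-\al}=R_\al=-R_\al$.

The set $R=\bigcup_\al R_\al$ is $W$-stable, and $\pi$ maps it onto the set of 2-roots. Suppose that $z\in R$
and $\pi z=\al\be$, so that $z$ lies in $R_\al$ or $R_\be$. Choose $w$ with $w\al=\al_i$ and $w\be=\al_j$, by
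Lemma \ref{lem:conj}. Then $wz\in\pm L^+$, and its image $\al_i\al_j$ has height $1$, so $wz=[\al_i\al_j]$.
It follows that $\pi$ is injective on $R$, and we take $f\mapsto[f]$ to be its inverse. The lift $[\al\be]$ lies in
both $R_\al$ and $R_\be$, which gives (i). For (ii) and (iii), use Lemma \ref{lem:conj} to make the pair
$(\al_i,\mu)$ or $(\al,\ga)$ into a pair of simple roots, and apply the formulas for the action on the subgroups $L_j$.
\end{proof}

Let $f=\al\be$ be a 2-root and let $i\in I$. We call $x=-B(\al,\al_i)$ and $y=-B(\be,\al_i)$ the
{\it parameters} of $(f,i)$. As in \cite[Proposition 4.5]{GX1}, we have $C_if=\al_iv$, where
\begin{equation}\label{eq:v}
v=xy\,\al_i+x\be+y\al,\qquad B(v,\al_i)=0,\qquad B(v,v)=2-2(x^2-1)(y^2-1).
\end{equation}
We call $v$ the {\it vector} of $(f,i)$. If $|x|\leq1$ or $|y|\leq1$, then Lemma \ref{lem:lift} (i) and (iii)
show that $C_i[f]\in\pm L_i^+$. If $|x|=1$ or $|y|=1$, they also show that $v$ is a root and $C_i[f]=[\al_iv]$.
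The difficulty lies in the remaining case, where $v$ has negative norm.

\begin{lemma}\label{lem:large}
Let $\al$ be a positive root with $B(\al,\al_i)\leq-2$.
\begin{itemize}
\item[\rm(i)] If $w\al_i$ is simple, then $w\al>0$.
\item[\rm(ii)] If $\be$ is a positive root orthogonal to $\al$, then $B(\be,\al_i)\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\langle s_\al,s_i\rangle$ is infinite, and it produces infinitely many roots that are nonnegative
combinations of $\al$ and $\al_i$. An element of $W$ makes only finitely many positive roots negative, so no element
makes both $\al$ and $\al_i$ negative. In (i), if $w\al_i=\al_j$ and $w\al<0$, then $s_jw$ would do so.

In (ii), suppose that $B(\be,\al_i)\geq2$. Then $\be\neq\al_i$, so $s_i\be$ is a positive root with
$B(s_i\be,\al_i)\leq-2$. The element $w=s_\al s_\be$ negates $\al$, so $w\al_i>0$. But then $ws_i$ makes both
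$s_i\be$ and $\al_i$ negative, which is impossible for the same reason.
\end{proof}

\begin{prop}\label{prop:key}
For every 2-root $f$ and every $i\in I$, we have $C_i[f]\in\pm L_i^+$.
\end{prop}

\begin{proof}
We may assume that $f=\al\be$ with $\al,\be>0$, and that $|x|,|y|\geq2$. By Lemma \ref{lem:large} (ii), $x$ and $y$ have
the same sign. Replacing $f$ by $s_if$ if necessary, we may assume that $x,y\geq2$. Under these assumptions we prove
that $z=C_i[f]$ lies in $L_i^+$. The proof is by induction on $xy$ and then on the positive integer $\hgt(v)$, for all
pairs $(f,i)$ at once.

Suppose that $B(v,\mu)>0$ for some $\mu\in\Phi(\al_i)^+$. The roots $s_\mu\al$ and $s_\mu\be$ are positive by
Lemma \ref{lem:large} (i), and $(s_\mu f,i)$ has the same parameters and the lower vector $s_\mu v$. Hence
$s_\mu z\in L_i^+$, and so $z=s_\mu z+B(v,\mu)[\al_i\mu]\in L_i^+$. Similarly, if $B(v,\al_j)>0$ for some $j\sim i$,
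then $(s_is_jf,j)$ has the same parameters and the lower vector $s_is_jv$. Hence $s_is_jz\in L_j^+$, and so $z\in L_i^+$.
We may therefore assume that
\begin{equation}\label{eq:anti}
B(v,\mu)\leq0\ \text{ for all }\mu\in\Phi(\al_i)^+,\qquad B(v,\al_j)\leq0\ \text{ for all }j\in I.
\end{equation}

The vector $p=y\al+x\be$ has nonnegative coefficients and positive norm, so $B(p,\al_j)>0$ for some $j$. Since
$v=xy\,\al_i+p$, condition \eqref{eq:anti} forces $j\sim i$ and $B(p,\al_j)\leq xy$. Put $x_1=B(\al,\al_j)$,
$y_1=B(\be,\al_j)$, $x_2=x-x_1$ and $y_2=y-y_1$. Then
\begin{equation}\label{eq:sum}
0<x_1/x+y_1/y\leq1.
\end{equation}
Neither $\al$ nor $\be$ is simple, so $f'=s_j\al\cdot s_j\be$ is a product of positive roots. The parameters of $(f',j)$
are $(x_1,y_1)$, and those of $(f',i)$ are $(x_2,y_2)$. Applying $C_i$ to $[f]=[f']+C_j[f']$ gives
$$z=z_1+z_2,\qquad z_1=s_js_i\,C_j[f'],\qquad z_2=C_i[f'].$$
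If $x_l,y_l\geq0$ for some $l\in\{1,2\}$, then $z_l\in L_i^+$. Indeed, $x_ly_l<xy$ by \eqref{eq:sum} and the
inequality of the arithmetic and geometric means, so induction applies if $x_l,y_l\geq2$. Otherwise we already know that
$z_l\in\pm L_i^+$, and the sign is determined by \eqref{eq:v}.

If $x_1,y_1\geq0$, then $x_2,y_2\geq0$ by \eqref{eq:sum}, and we are done. By \eqref{eq:sum} and symmetry, we may now
assume that $x_1<0<y_1$, so that $x_2>x$. Lemma \ref{lem:large} (ii) gives $x_1=-1$ or $y_1=1$, so $z_1=[\al_i\mu]$ for a
root $\mu\in\Phi(\al_i)$. Let $\nu=v-\mu$ be the vector of $(f',i)$, and put $\Theta=(x^2-1)(y^2-1)$ and
$\Theta_2=(x_2^2-1)(y_2^2-1)$. Comparing the norms of $v$, $\mu$ and $\nu$ gives
$$B(v,\mu)=1-\Theta+\Theta_2.$$
By \eqref{eq:anti}, any root of $\Phi(\al_i)$ that has negative inner product with $v$ is positive.

If $y_2<0$, then $y_2=-1$ by Lemma \ref{lem:large} (ii), so $\nu$ is a root and $z_2=[\al_i\nu]$. Now
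$B(v,\mu)=B(v,\nu)=1-\Theta<0$. Both $\mu$ and $\nu$ are thus positive, and $z\in L_i^+$.

If $y_2\geq0$, then $z_2\in L_i^+$. Put $e=-x_1/x\geq1/x$. We have $x_2=(1+e)x$, and $0\leq y_2<(1-e)y$ by
\eqref{eq:sum}, so
$$x_2^2y_2^2<(1-e^2)^2x^2y^2\leq(1-e^2)x^2y^2\leq x^2y^2-y^2.$$
It follows that
$$\Theta-\Theta_2=(x^2y^2-y^2-x_2^2y_2^2)+(x_2^2-x^2)+y_2^2>1.$$
Hence $B(v,\mu)<0$, the root $\mu$ is positive, and $z\in L_i^+$.
\end{proof}

\begin{theorem}\label{thm:coherence}
Let $W$ be any simply laced Weyl group. Then $\{[b]:b\in\B\}$ is a sign-coherent basis of the $\Z W$-module $L$.
Every positive 2-root is a nonnegative integer combination of simple 2-roots, and the simple 2-roots are exactly the
positive 2-roots that are not sums of two or more positive 2-roots.
\end{theorem}

\begin{proof}
Since $w[b]=[wb]$, it is enough by Lemma \ref{lem:extreme} to show that $[f]\in L^+$ whenever $f=\al\be$ with $\al,\be>0$.
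We use induction on $\hgt(f)$. By Lemma \ref{lem:lift} (i), we may assume that neither component is simple.
The vector $p=\hgt(\be)\al+\hgt(\al)\be$ has nonnegative coefficients and positive norm, so $B(p,\al_j)>0$ for some $j$.
Put $x=B(\al,\al_j)$ and $y=B(\be,\al_j)$. The 2-root $f'=s_jf$ is positive, and the vector of $(f',j)$ is
$$v=xy\,\al_j+x\,s_j\be+y\,s_j\al=x\be+y\al-xy\,\al_j.$$
If $x,y>0$, the first expression shows that $\hgt(v)>0$. Otherwise $xy\leq0$, and the second gives
$\hgt(v)\geq B(p,\al_j)>0$. It follows that $\hgt(f')<\hgt(f)$, and that $C_j[f']\in L^+$ by Proposition \ref{prop:key}.
Hence $[f]=[f']+C_j[f']\in L^+$.
\end{proof}

\begin{exa}
The theorem does not extend to 3-roots. In type $D_4$ with branch vertex $2$, consider
$f=(\al_1+\al_2)(\al_3+\al_2)(\al_4+\al_2)$. The monomial $\al_2^3$ occurs in $f$. A simple 3-root containing this
monomial is the product of $\al_2$ and two roots of the form $\al_2+\al_a+\al_b$, so it also contains a monomial
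$\al_2\al_a^2$ with $a\neq2$. No such monomial occurs in $f$, so $f$ is not a nonnegative combination of simple 3-roots.
\end{exa}

\section{Admissible orbits}\label{sec:admissible}

In this section we construct simple systems in finite and affine type. We say that a root {\it meets} a component
of a $k$-root if it is not orthogonal to it.

\begin{defn}
Let $W$ be finite. A $k$-root, or its orbit, is {\it admissible} if no root meets exactly three of its components,
and {\it strictly admissible} if no root meets more than two.
\end{defn}

If $W$ is affine, we write $\Phi=\dot\Phi+\Z\delta$, where $\dot\Phi$ is the finite root system, with Weyl group $\dot W$,
simple roots $\dot\Pi=\Pi\setminus\{\al_0\}$ and highest root $\theta=\delta-\al_0$. For a $\dot W$-orbit $O$ of $k$-roots,
we define the $W$-stable set
$$\widehat O=\{(\be_1+m_1\delta)\cdots(\be_k+m_k\delta):\be_1\cdots\be_k\in O,\ m_l\in\Z\}.$$
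Taking differences shows that $\delta^k$ lies in the span of $\widehat O$. We call $X$ {\it good} if $W$ is finite and $X$
is a union of admissible orbits, or if $W$ is affine and $X=\widehat O$ for a single strictly admissible orbit $O$.

The admissible orbits are classified in \cite[Proposition 2.3, Table 2]{CGW}, and those with $k\geq2$ are listed below.
In type $D_n$, a $k$-root is {\it disjoint} if its components $\ep_a\pm\ep_b$ have disjoint supports, and {\it paired}
if it is a product of factors $\ep_a^2-\ep_b^2$. In type $E$ there is one admissible orbit for each listed value of $k$.
The strictly admissible orbits are those with an entry in the last column. The dimensions are included only for
information and are not used in the proofs.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Type & Orbit $O$ & $\dim\operatorname{Span}O$ & $\dim\operatorname{Span}\widehat O$\\
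\hline
$A_{n-1}$ & all $k$-roots, $2k\leq n$ & $\binom nk-\binom n{k-1}$ & $\binom nk$\\
$D_n$ & disjoint, $2k<n$ & $\binom nk$ & $\sum_{j\leq k}\binom nj$\\
$D_n$ & disjoint, $2k=n$ (two orbits) & $\frac12\binom nk$ & $2^{n-1}$\\
$D_n$ & paired, $k=2$ & $n-1$ & $2n$\\
$D_n$ & paired, $4\leq k=2p\leq n$ & $\binom np-\binom n{p-1}$ & \\
$E_6$, $E_7$, $E_8$ & $k=2$ & 20, 27, 35 & 27, 35, 44\\
$E_7$ & $k=3$ & 21 & 56\\
$E_6$, $E_7$, $E_8$ & $k=4$ & 15, 35, 84 & \\
$E_7$, $E_8$ & $k=7$, $k=8$ respectively & 15, 50 & \\
\hline
\end{tabular}
\end{center}

The following identity, which holds for any $\Gamma$, measures the failure of the relation in
\cite[Lemma 4.3]{GX1} in higher degrees.

\begin{lemma}\label{lem:identity}
Let $f=\be_1\cdots\be_rh$ be a $k$-root with $1\leq r\leq4$. Let $\ga$ be a root that has inner product $-1$ with each
$\be_l$ and is orthogonal to the components of $h$. Then
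$$f-s_\ga f+s_{\be_1}s_\ga f=\be_1\ga(\be_1+\ga)\,q\,h,\qquad
q=\begin{cases}0&\text{if }r\leq2,\\ 1&\text{if }r=3,\\ 2\ga+\be_1+\be_2+\be_3+\be_4&\text{if }r=4.\end{cases}$$
\end{lemma}

\begin{proof}
Put $P(t)=\prod_{l=2}^r(\be_l+t)$. The left hand side is $h$ times
$\be_1P(0)-(\be_1+\ga)P(\ga)+\ga P(\be_1+\ga)$. This expression is $\be_1\ga(\be_1+\ga)$ times the second divided
difference of $P$ at the points $0$, $\ga$ and $\be_1+\ga$, and that divided difference is $q$.
\end{proof}

\begin{lemma}\label{lem:skein}
Let $X$ be good, let $\be$ be a component of $f\in X$, and let $\ga$ be a root.
\begin{itemize}
\item[\rm(i)] If $B(\be,\ga)=-1$, then $C_\ga f=s_\be s_\ga f$.
\item[\rm(ii)] If $B(\be,\ga)=2$, then $\ga f/\be\in X$ and $C_\ga f=-2\ga f/\be$.
\end{itemize}
Consequently, $C_\ga f$ is always either zero or a multiple of an element of $X$ divisible by $\ga$.
\end{lemma}

\begin{proof}
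In (ii), $\ga$ equals $\be$ in the finite case and is congruent to $\be$ modulo $\delta$ in the affine case. It thus
meets no other component, and (ii) follows. In (i), the same observation shows that all inner products of $\ga$ with
components lie in $\{0,\pm1\}$. By Bessel's inequality, $\ga$ meets at most four components. After changing signs, we may
apply Lemma \ref{lem:identity} with $r\in\{1,2,4\}$. If $r=4$, then $W$ is finite and $q$ has norm zero. Hence $q=0$ in every case.
\end{proof}

\begin{prop}\label{prop:positive}
If $X$ is good, then every $f\in X^+$ is a sum of simple $k$-roots in $X$.
\end{prop}

\begin{proof}
We use induction on $\hgt(f)$, taking all components to be positive. Choose a longest sequence of components
$\be_1,\dots,\be_m$ with $\be_l\in\Pi(\be_1,\dots,\be_{l-1})$ for all $l$. If $m=k$, then $f$ is simple. Otherwise let $\be$
have least height among the remaining components. It is a positive root of $\Psi=\Phi(\be_1,\dots,\be_m)$ that is not
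simple in $\Psi$. There is thus a simple root $\ga$ of $\Psi$ with $B(\be,\ga)>0$, and we have $s_\ga\be>0$.

If $B(\be,\ga)=2$, then $f=s_\ga f+2\ga f/\be$, and both terms are positive. If $B(\be,\ga)=1$, put $\ga'=\be-\ga\in\Psi^+$.
Lemma \ref{lem:skein} (i), applied to $-\ga$, gives
$$f=s_\ga f-s_\be s_\ga f=s_\ga f+s_{\ga'}f.$$
Each of these two reflections fixes $\be_1,\dots,\be_m$, and it changes the height of each remaining component by less
than $\hgt(\be)$. Both terms are therefore positive. In either case, induction applies to the terms.
\end{proof}

For a root $\al$, we write $X/\al$ for the set of quotients $f/\al$, where $f\in X$ is divisible by $\al$.

\begin{lemma}\label{lem:quotient}
Let $O$ be a strictly admissible orbit of $k$-roots in an irreducible finite root system $\dot\Phi$, with $k\geq2$, and let
$\al\in\dot\Phi$. Then $O/\al$ is a single strictly admissible orbit of $(k-1)$-roots for one irreducible
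component of $\dot\Phi\cap\al^\perp$.
\end{lemma}

\begin{proof}
Let $\be$ and $\be'$ be two components of some $f\in O$. There is a root $\ga$ with $B(\ga,\be)=B(\ga,\be')=-1$: conjugate $\be$
and $\be'$ to simple roots, and add up the simple roots strictly between them in the diagram. By strict admissibility, $\ga$ is
orthogonal to the other components. It follows that if $\al$ divides $f$, then the components of $f/\al$ lie in one
irreducible component of $\dot\Phi\cap\al^\perp$. It also follows that $s_\ga s_\be s_{\be'}s_\ga$ exchanges $\be$ and $\be'$
and fixes the other components. Any two elements of $O$ divisible by $\al$ are therefore conjugate under the stabilizer
of $\al$, which is the Weyl group of $\dot\Phi\cap\al^\perp$. Strict admissibility is clearly inherited.
\end{proof}

\begin{theorem}\label{thm:exist}
If $X$ is good, then the set $\B$ of simple $k$-roots in $X$ is a simple system for $X$, and every element of $X$ has
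integer coefficients with respect to $\B$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:positive}, only linear independence remains to be proved. We use induction on $k$, allowing
disconnected diagrams in the finite case. In the affine case, we prove at the same time that at most one element of $\B$
has no component in $\dot\Pi$. Both assertions are clear if $k=1$, including in affine type $A_1$, so let $k\geq2$.

Let $\B_i$ be the set of elements of $\B$ divisible by $\al_i$. In the finite case, $X/\al_i$ is good for $\Phi(\al_i)$.
In the affine case, Lemma \ref{lem:quotient} shows that it is good for one irreducible component $\dot\Psi+\Z\delta$ of
$\Phi(\al_i)$. By induction, its simple $(k-1)$-roots form a simple system. By Lemma \ref{lem:extreme}, multiplying these by
$\al_i$ gives exactly $\B_i$. Hence $\B_i$ is a basis of the span $N_i$ of the elements of $X$ divisible by $\al_i$.

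Let $N$ be the span of $X$, let $F$ be the real vector space with formal basis $\B$, and let $\pi:F\to N$ be the natural
surjection. The span $F_i$ of $\B_i$ maps isomorphically onto $N_i$, and $F=\sum_iF_i$. Lemma \ref{lem:skein} shows that
$C_iN\subseteq N_i$, and that $C_j=s_is_j$ on $N_i$ if $i\sim j$. The relations \eqref{eq:TL} therefore hold on $N$. Define
$$\widetilde C_i=(\pi|_{F_i})^{-1}C_i\pi:F\to F_i.$$
The first two relations in \eqref{eq:TL} hold for the $\widetilde C_i$, because both sides map into $F_i$ and agree after
applying $\pi$. Now let $i$ and $j$ be distinct and nonadjacent. By Lemma \ref{lem:skein}, $C_iN_j$ is spanned by elements of
$X^+$ divisible by $\al_i\al_j$. Since no monomials cancel in a sum of positive $k$-roots, these elements are sums of
elements of $\B_i\cap\B_j$. Thus $\widetilde C_i\widetilde C_j$ and $\widetilde C_j\widetilde C_i$ both map into $F_i\cap F_j$,
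and the third relation follows as well. The operators $1+\widetilde C_i$ therefore make $F$ a $W$-module. In this module
$s_i$ acts as $-1$ on $F_i$, and $W$ acts trivially on $\ker\pi$.

If $W$ is finite, then a $W$-invariant linear form on $F$ vanishes on each $F_i$, and so it is zero. By Maschke's theorem,
$F$ has no nonzero invariant vector, and hence $\ker\pi=0$.

Suppose that $W$ is affine. An element $b\in\B$ with no component in $\dot\Pi$ lies in $\B_0$. Since $\theta$ is dominant, the
simple roots of $\dot\Phi\cap\theta^\perp$ belong to $\dot\Pi$. Hence $b/\al_0$ has no component among the simple roots of
$\dot\Psi$, and by induction there is at most one such $b$. It follows that $\sum_{i\neq0}F_i$ has codimension at most $1$
in $F$, and thus that $\dim F^{\dot W}\leq1$, by the argument of the previous paragraph. By Maschke's theorem, $\pi$ maps
$F^{\dot W}$ onto $N^{\dot W}$, which contains $\delta^k$. Hence $\pi$ is injective on $F^{\dot W}$, which contains $\ker\pi$.
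\end{proof}

\section{Obstructions}\label{sec:obstructions}

Throughout this section, $\Gamma$ is connected, $k\geq2$, and $X$ is a nonempty $W$-stable set of $k$-roots with a simple
system $\B$. We derive three restrictions on $X$. As before, $N$ is the span of $X$, $N_i$ is the span of the elements of $X$
divisible by $\al_i$, and $\B_i$ is the set of elements of $\B$ divisible by $\al_i$.

For $K\subseteq I$, let $d_K(f)$ be the number of components of $f$ in $\Phi_K$. This is also the least degree of a monomial
of $f$ in the variables $\{\al_i:i\in K\}$. Since no monomials cancel, the expansion of $f\in X^+$ involves only elements
$b\in\B$ with $d_K(b)\geq d_K(f)$. In particular, $\B_i$ is a simple system for the elements of $X$ divisible by $\al_i$,
in the sense that it is a basis of $N_i$ and generates the same cone as the positive ones. Likewise, the $W_K$-stable set
$X_K=\{f\in X:d_K(f)=k\}$ has the simple system $\B\cap X_K$.

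\begin{prop}\label{prop:three}
If $f\in X$ and $\ga$ are as in Lemma \ref{lem:identity}, then $q=0$. In particular, if $W$ is finite then $X$ is good.
\end{prop}

\begin{proof}
By Lemma \ref{lem:conj}, we may assume that $\be_1=\al_i$ and $\ga=\al_j$. The other $\be_l$ may have either sign.
For $g\in N_i$, put $A(g)=g-s_jg+s_is_jg$. We claim that if $g,g'\in X^+$ are divisible by $\al_i$ and $A(g)+A(g')=0$,
then $A(g)=0$.

Indeed, $s_jg$ and $s_jg'$ lie in $X^+$, and their sum $(1+s_is_j)(g+g')$ lies in $N_i+N_j$. This space is spanned by a
subset of $\B$, so it contains $s_jg$. Hence $A(g)=u_i+u_j$ with $u_i\in N_i$ and $u_j\in N_j$. Now $2A(g)$ is the alternating
sum of the images of $g$ under $\langle s_i,s_j\rangle$, so $A(g)$ is divisible by both $\al_i$ and $\al_j$. Thus $\al_i$
divides $u_j$. But $u_j\in\al_jS(\al_j^\perp)$, and a nonzero element of this space has no linear factors outside
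$\R\al_j\cup\al_j^\perp$. Hence $u_j=0$. Similarly $u_i=0$, which proves the claim.

Write $\sigma(g)=\pm1$ for the sign of a root or $k$-root $g$. The claim shows that for $g,g'\in X$ divisible by $\al_i$,
\begin{equation}\label{eq:signs}
A(g')=\pm A(g)\neq0\quad\Longrightarrow\quad\sigma(g')=\pm\sigma(g),
\end{equation}
with the same choice of sign. For $2\leq l\leq r$, the element $w_l=s_\ga s_{\be_1}s_{\be_l}s_\ga$ fixes $h$, exchanges
$\be_1$ and $\be_l$, and adds $2\ga+\be_1+\be_l$ to each of the other $\be_m$.

Suppose that $r=3$, and put $\be_4=-2\ga-\be_1-\be_2-\be_3$. This is the root $-w_2\be_3=-w_3\be_2$, and $B(\be_4,\ga)=-1$.
The elements $\be_1\be_2\be_3h$, $\be_1\be_2\be_4h$ and $\be_1\be_3\be_4h$ all lie in $X$, and by Lemma \ref{lem:identity}
they have the same nonzero image under $A$. By \eqref{eq:signs}, the roots $\be_2,\be_3,\be_4$ have the same sign. Their sum
is $-\al_i-2\al_j$, so each of them is $-\al_i$ or $-\al_j$. This is impossible, because they are orthogonal to $\al_i$.

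Suppose that $r=4$ and $q\neq0$. Then $w_2f=\be_1\be_2(\be_3-q)(\be_4-q)h$. Since $B(q,\ga)=0$, Lemma \ref{lem:identity}
gives $A(w_2f)=-A(f)\neq0$. Put $\eta_l=\sigma(\be_l)\sigma(\be_l-q)$ for $l=2,3,4$. Then \eqref{eq:signs} gives
$\eta_3\eta_4=-1$. Using $w_3$ and $w_4$ in the same way gives $\eta_2\eta_4=\eta_2\eta_3=-1$. The product of these three
equations is $1=-1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:affine}
If $W$ is affine, then $X$ is good.
\end{prop}

\begin{proof}
Suppose that a root $\ga$ meets at least three components of some $f\in X$. After changing signs, we are in the situation of
Lemma \ref{lem:identity} with $r=3$ or $r=4$, both for $\ga$ and for $\ga+\delta$. At least one of the two resulting values of
$q$ is nonzero, contrary to Proposition \ref{prop:three}. Each element of $X$ therefore lies in $\widehat O$ for some strictly
admissible orbit $O$.

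By Lemma \ref{lem:skein} (i), if $i\sim j$ then $C_i=s_js_i$ on $N_j$, and so $C_iN_j=N_i$. We deduce that
$C_iN_j\subseteq N_i$ for all $i$ and $j$, by induction on their distance in $\Gamma$. If the distance is at least $2$, choose a
neighbour $l$ of $j$ that is closer to $i$. Then
$$C_iN_j=C_iC_jN_l=C_jC_iN_l\subseteq C_jN_i\subseteq N_i.$$
It follows that $\sum_jN_j$ is a submodule. It contains a conjugate of each element of $X$, so it equals $N$. Hence
$C_iN\subseteq N_i$ for all $i$.

Let $\be g\in X$, where $\be$ is a root. Reflecting in $\be\pm\delta$ shows that $(\be\pm2\delta)g\in X$, so the $k$-root
$f'=(\be\pm\delta)g$ lies in $N$. By Lemma \ref{lem:conj}, $f'$ is conjugate to a product $b=\prod_{i\in J}\al_i$ of simple
roots. For each $i\in J$ we have $b=-\frac12C_ib\in N_i$, so $b$ lies in the span of $\bigcap_{i\in J}\B_i$. The only possible
element of this intersection is $b$ itself, so $b\in\B$ and $f'\in X$. Thus $X$ is a union of sets $\widehat O$.

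Suppose that two different sets $\widehat O$ occur. By Lemma \ref{lem:extreme}, $\B$ contains the simple $k$-roots of both.
By Theorem \ref{thm:exist}, these form two disjoint subsets of $\B$, each of whose spans contains $\delta^k$. This
contradicts the independence of $\B$.
\end{proof}

\begin{prop}\label{prop:descend}
If $K$ is a connected subdiagram such that $W_K$ is infinite, then $X_K\neq\emptyset$.
\end{prop}

\begin{proof}
There is a chain of connected subdiagrams from $K$ to $\Gamma$ that adds one vertex at a time, so we may assume that
$K=I\setminus\{u\}$. Let $d$ be the maximum of $d_K$ on $X$, and let $Y=\{f\in X^+:d_K(f)=d\}$. Every element of $Y$ is a
nonnegative combination of the finite set $Y\cap\B$. Let $\lambda(f)$ be the sum of the coefficients of the monomials of $f$
that have degree $k-d$ in $\al_u$. The linear form $\lambda$ is positive on $Y$, so the ratio $\hgt(f)/\lambda(f)$ is bounded on $Y$.

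Suppose that $d<k$. Let $\ga_1,\dots,\ga_{k-d}$ be the positive components of some $f\in Y$ that lie outside $\Phi_K$, and let
$m_l>0$ be the coefficient of $\al_u$ in $\ga_l$. For $w\in W_K$, one of $\pm wf$ lies in $Y$, and its ratio is
$\prod_l\hgt(w\ga_l)/m_l$. Every factor is at least $1$, so the orbit $W_K\ga_1$ has bounded height. Let $m_1\al_u+z$ be an
element of greatest height in this orbit, where $z$ is a nonnegative combination of the simple roots of $K$. Then
$B(z,\al_i)\geq-m_1B(\al_u,\al_i)\geq0$ for all $i\in K$, and $B(z,\al_i)>0$ if $i\sim u$. By Vinberg's trichotomy
\cite[Theorem 4.3]{Kac}, such a vector $z$ exists only if $K$ is of finite type, a contradiction.
\end{proof}

\section{The classification}\label{sec:class}

We now combine the results of the last two sections. A connected diagram has {\it indefinite type} if it is neither finite
nor affine.

\begin{theorem}\label{thm:main}
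Let $\Gamma$ be a connected simply laced diagram, let $k\geq2$, and let $X$ be a nonempty $W$-stable set of $k$-roots.
Then $X$ has a simple system if and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] $W$ is finite and $X$ is a union of admissible orbits;
\item[\rm(ii)] $W$ is affine and $X=\widehat O$ for a single strictly admissible orbit $O$;
\item[\rm(iii)] $\Gamma=Y_{a,b,c}$ has indefinite type, $k=2$, and $X$ is the set of all 2-roots.
\end{itemize}
In each case, the simple system consists of the simple $k$-roots in $X$, and every element of $X$ is an integer
combination of them with coefficients of like sign.
\end{theorem}

\begin{proof}
The finite and affine cases follow from Theorem \ref{thm:exist} and Propositions \ref{prop:three} and \ref{prop:affine}.
If $Y_{a,b,c}$ has indefinite type, then its 2-roots form one orbit \cite[Proposition 3.3]{GX1}, and its simple 2-roots are
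linearly independent \cite[Theorems 1.8, 2.7]{GX1}. By Theorem \ref{thm:coherence}, they form a simple system.

It remains to derive a contradiction if $\Gamma$ has indefinite type, $X$ has a simple system $\B$, and either $k\geq3$ or
$\Gamma$ is not Y-shaped. By Propositions \ref{prop:affine} and \ref{prop:descend},
\begin{equation}\label{eq:sub}
\text{for each affine subdiagram $K$, we have $X_K=\widehat O$ for one strictly admissible orbit $O$.}
\end{equation}
For a set $J$ of $k$ pairwise nonadjacent vertices, we write $J\in X$ to mean that $\prod_{i\in J}\al_i\in X$. Suppose that
$J\in X$, that $i\in J$, and that $j$ is adjacent to $i$ but to no other element of $J$. Applying $s_is_j$ shows that
$(J\setminus\{i\})\cup\{j\}\in X$. We call this operation the {\it slide} $i\to j$.

\smallskip\noindent{\it Case 1: $\Gamma$ contains a cycle.}
Let $K$ be a shortest cycle, with vertices labelled in order by $\Z/m\Z$. By \eqref{eq:sub}, we have $m\geq2k\geq4$, and $X$
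contains every $k$-root of $K$. Since $\Gamma\neq K$, we may assume that some vertex $t\notin K$ is adjacent to $0$. There is
a set $J\in X$ containing both $t$ and a vertex $l\in K$. Indeed, if $0$ is the only neighbour of $t$ in $K$, apply the slide
$0\to t$ to $\{0,2,\dots,2k-2\}$. Otherwise, the minimality of $K$ forces $m=4$, $k=2$ and $t\sim2$. Then $\{t,0,1,2\}$ is
another shortest cycle, so $\{t,1\}\in X$.

By Lemma \ref{lem:moves} (i), $s_ns_{n+1}$ maps the elements of $X^+$ divisible by $\al_n$ onto those divisible by
$\al_{n+1}$. It therefore maps $\B_n$ onto $\B_{n+1}$. The composite of these maps around the cycle permutes the finite set
$\B_l$, so it has finite order on $N_l$. Some power of it thus fixes $\prod_{i\in J}\al_i$, and a further power fixes $\al_t$.
The sequence of roots $\be_n\in\Pi(\al_n)$, for $n\in\Z$, defined by $\be_l=\al_t$ and $\be_{n+1}=s_ns_{n+1}\be_n$, is
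therefore periodic.

Each $\be_n$ contains $\al_t$ with coefficient $1$. The root $\eta_n=\al_{n-1}+\al_n+\al_{n+1}$ lies in
$\Phi(\al_n)^+\setminus\{\be_n\}$, so $s_{\be_n}\eta_n>0$. Considering the coefficient of $\al_t$ gives
$B(\be_n,\eta_n)\leq0$. By Lemma \ref{lem:moves} (i),
$$\hgt(\be_{n+1})+\hgt(\be_{n-1})-2\hgt(\be_n)=-2B(\be_n,\eta_n)\geq0.$$
A periodic convex sequence is constant, so $\be_n=\al_t$ for all $n$. This is impossible, because $\be_0$ is orthogonal to
$\al_0$ and $\al_t$ is not.

\smallskip\noindent{\it Case 2: $\Gamma$ is a tree that is not Y-shaped.}
Choose a subdiagram $K$ of affine type $D_m$ with $m\geq4$ minimal. Label it so that
$$\al_0=\delta-\ep_1-\ep_2,\qquad\al_i=\ep_i-\ep_{i+1}\quad(1\leq i<m),\qquad\al_m=\ep_{m-1}+\ep_m.$$
The sets $\{0,1\}$ and $\{0,3\}$ lie over different orbits of the finite Weyl group, so by \eqref{eq:sub} they do not both
belong to $X$. Some vertex $t\notin K$ is adjacent to a vertex of $K$, which is unique. By minimality, either that vertex is a
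leaf, which we may take to be $0$, or $m=4$ and it is the branch vertex.

Suppose that $t\sim0$ and $k=2$. By \eqref{eq:sub} and the table, $X$ contains one of $\{0,1\}$, $\{0,m-1\}$ and $\{0,m\}$.
After the slide $0\to t$, the other vertex can slide to any vertex of $K\setminus\{0\}$. Sliding it to $1$ or to $3$, and
then applying $t\to0$, shows that both $\{0,1\}$ and $\{0,3\}$ belong to $X$, a contradiction.

Suppose that $t\sim0$ and $k\geq3$. Then $O$ is an orbit of disjoint $k$-roots, and $m\geq2k\geq6$. After exchanging the labels
$m-1$ and $m$ if necessary, we have $\{0,3,5,\dots,2k-1\}\in X$. Apply the slides
$$0\to t,\qquad3\to2\to1,\qquad5\to4\to3,\qquad t\to0.$$
The resulting set contains exactly three neighbours of the vertex $2$, contrary to Proposition \ref{prop:three}.

Suppose that $m=4$ and $t$ is adjacent to the branch vertex. Then $k=2$, and $K\cup\{t\}$ is a star with five leaves. In affine
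type $D_4$, the three orbits $O$ correspond to the three partitions of the leaves into two pairs. By \eqref{eq:sub}, $X$ contains
some pair of leaves of the star, and with any such pair it contains each pair disjoint from it. Any two pairs of leaves are
joined by a chain of successively disjoint pairs. Hence $X$ contains both $\{0,1\}$ and $\{0,3\}$, a contradiction.

\smallskip\noindent{\it Case 3: $\Gamma=Y_{a,b,c}$ and $k\geq3$.}
The diagram properly contains one of the affine diagrams $Y_{2,2,2}$, $Y_{1,3,3}$ and $Y_{1,2,5}$. Types $E_6$ and $E_8$ have
no strictly admissible $k$-roots, so by \eqref{eq:sub} it contains neither $Y_{2,2,2}$ nor $Y_{1,2,5}$. It therefore contains
$Y_{1,3,4}$. Applying \eqref{eq:sub} to $Y_{1,3,3}$ shows that $k=3$, and that $X$ contains a 3-root of the subdiagram
$E_7=Y_{1,2,3}$ obtained by shortening the last two arms of $Y_{1,3,4}$. This subdiagram lies in $K=Y_{1,2,4}=E_8$, so
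$X_K\neq\emptyset$. But $E_8$ has no admissible 3-roots, which contradicts Proposition \ref{prop:three}.
\end{proof}

Comparing the theorem with the table in Section \ref{sec:admissible} gives the answer for the set of all $k$-roots.

\begin{cor}\label{cor:all}
Let $\Gamma$ be connected, let $k\geq2$, and suppose that $k$-roots exist. The set of all $k$-roots has a simple system if and
only if $\Gamma$ is a path or a cycle, or $k=2$ and $\Gamma=Y_{a,b,c}$, or $(\Gamma,k)$ is one of
$(D_n,2\lfloor n/2\rfloor)$, $(E_6,4)$, $(E_7,7)$ and $(E_8,8)$. \qed
\end{cor}

\begin{exa}
In affine type $D_4$, each set $\Pi(\al_i)$ has six elements, and there are 24 simple 2-roots. They cannot be independent,
because $S^2(V)$ has dimension 15. They are nevertheless a sign-coherent basis of the module $L$ of rank 24. They also fall into
three sets of eight, each of which is a sign-coherent basis of a submodule of $S^2(V)$.
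\end{exa}

\section*{Concluding remarks}

Theorem \ref{thm:main} concerns bases that consist of positive $k$-roots. It does not rule out natural bases, containing other
polynomials, in which all the positive $k$-roots of an orbit have nonnegative coefficients. In finite type the Joseph polynomials
are natural candidates; see \cite{ST} for their relationship with Specht polynomials in type $A$. It would be interesting to
find such bases in indefinite type for $k\geq3$, for example in type $E_{10}$.

We have not treated diagrams that are not simply laced, and Theorem \ref{thm:coherence} does not extend to all Coxeter groups.
For the rank 3 group with $m_{12}=m_{23}=\infty$ and $m_{13}=2$, the only simple 2-root is $\al_1\al_3$, and $s_2(\al_1\al_3)$ is
not a multiple of it. We do not know whether the simple 2-roots generate the cone of positive 2-roots whenever all the labels
$m_{ij}$ are finite.

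\end{document}
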